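# A short proof of the Bacher–Flajolet continued fraction for pseudo-factorials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacher and Flajolet expanded the generating function of the pseudo-factorials as an explicit Jacobi continued fraction. Their proof uses Weierstrass functions, an addition formula verified by computer, and the Stieltjes–Rogers theorem. We prove the same theorem in under a page, directly from the defining recurrence, using the product rule for formal power series and no outside result. As by-products, we obtain hand proofs of the two identities that they verified by computer.

## 1. Introduction

The *pseudo-factorials* $1,-1,-2,2,16,-40,-320,\dots$ are defined by

$$
\alpha_0=1,\qquad \alpha_{n+1}=(-1)^{n+1}\sum_{k=0}^n\binom nk\alpha_k\alpha_{n-k}. \tag{1}
$$

For $j\ge0$ put

$$
(b_j,c_j)=\begin{cases}(j,\,-j-1)& j\text{ even},\\ (3j,\;j)& j\text{ odd},\end{cases}
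\qquad\qquad a_j=-j\,b_j .
$$

The main theorem of [1] is the following.

**Theorem** (Bacher–Flajolet [1, Theorem 5]). *As formal power series,*

$$
\sum_{n\ge0}\alpha_nz^n
=\cfrac{1}{1-c_0z-\cfrac{a_1z^2}{1-c_1z-\cfrac{a_2z^2}{\ddots}}}
=\cfrac{1}{1+z+\cfrac{3\cdot1^2z^2}{1-z+\cfrac{2^2z^2}{1+3z+\cfrac{3\cdot 3^2z^2}{1-3z+\cfrac{4^2z^2}{\ddots}}}}}.
$$

### Previous work

The only proof of this theorem that I know in the literature is the original one. It has three stages.

1. The exponential generating function of $(\alpha_n)$ is expressed through a Weierstrass function $\wp$ and its derivative [1, Theorem 2].
2. An addition formula, found experimentally, is reduced to the addition theorem for $\wp$ and verified in Maple [1, Proposition 1]. The numerator that must be shown to vanish has 2388 monomials.
3. The Stieltjes–Rogers theorem [3, 5] converts the addition formula into the continued fraction.

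There is also related work of Zhedanov [7, §3]. Using the Toda chain, he found the Jacobi coefficients for the sequence of derivatives of $e^{\mu t}\sigma(t+q)/\sigma(t)$ at a point $\tau$, where $\sigma$ is the Weierstrass sigma function. His numerators are $j^2(\wp(\tau)-\wp(j\tau+q))$, which show a pattern of period two when $\tau$ is a half-period. To deduce the Theorem in this way, one would still have to identify the generating function with such a quotient and evaluate Weierstrass functions at torsion points.

### What is new

Section 2 gives a complete proof of the Theorem that needs none of the three stages above, and no elliptic functions at all. Its core is the three-term recurrence (6), which we derive from (1) through four one-line identities.

Section 3 is not needed for the Theorem. It shows that the same recurrence gives short proofs of both computer-assisted results of [1]: the addition formula, and the generating function of the associated orthogonal polynomials. In each case the statement is due to Bacher and Flajolet, and the proof is new.

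### Ideas taken from elsewhere

The elementary relations (2) and (3) and the auxiliary series $h$ and $w$ appear in [1], where $w$ is called $\sigma$. The products $uw^n$ and $hw^n$ occur there as the terms of the addition formula. We prove everything we need about them.

Obtaining a continued fraction from a recurrence between Laplace transforms goes back to Stieltjes [6] and Rogers [3]. Conrad and Flajolet [2] used this approach for other expansions attached to the Fermat cubic. Passing from a three-term recurrence to ratios of consecutive terms is the method of Euler and Gauss; see Sokal [4].

## 2. Proof of the Theorem

All series are formal, with rational coefficients.

**Step 1. The differential system.** Let $u(t)=\sum_n\alpha_nt^n/n!$ and $v(t)=u(-t)$. Recurrence (1) says that $u'=-v^2$. Replacing $t$ by $-t$ gives $v'=u^2$. Hence $u^3+v^3$ has derivative zero, and

$$
u'=-v^2,\qquad v'=u^2,\qquad u^3+v^3=2. \tag{2}
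$$

Put $h=u-v^2$ and $w=1-uv$. Then

$$
w'=v^3-u^3=2(v^3-1)=2(1-u^3). \tag{3}
$$

**Step 2. A three-term recurrence.** Use (2) and (3), and substitute $uv=1-w$ and $v^2=u-h$:

$$
\begin{aligned}
u'&=-v^2&&=h-u,\\
h'&=-v^2-2u(uv)&&=h-3u+2uw,\\
\tfrac12uw'&=v^2(uv)-u&&=(h-u)w-h,\\
\tfrac12v^2w'&=v^2-u(uv)^2&&=(2u-uw)w-h.
\end{aligned} \tag{4}
$$

Subtracting the fourth line from the third gives $\tfrac12hw'=(h-3u+uw)w$. So by the product rule, for $n\ge0$,

$$
\begin{aligned}
(uw^n)'&=(2n+1)(h-u)\,w^n-2n\,hw^{n-1},\\
(hw^n)'&=(2n+2)\,uw^{n+1}+(2n+1)(h-3u)\,w^n .
\end{aligned} \tag{5}
$$

Define $\varphi_{2n}=uw^n$, $\varphi_{2n+1}=hw^n$ and $\varphi_{-1}=0$. The two lines of (5) are the even and odd cases of

$$
\boxed{\;\varphi_j'=(j+1)\,\varphi_{j+1}+c_j\,\varphi_j-b_j\,\varphi_{j-1}\qquad(j\ge0).\;} \tag{6}
$$

**Step 3. Taking ratios.** Since $u=1-t-t^2+\cdots$, we have $h=u+u'=-3t+\cdots$ and $w=3t^2+\cdots$. Thus the lowest term of $\varphi_j$ has degree exactly $j$.

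Let $L$ be the linear map $\sum g_nt^n/n!\mapsto\sum g_nz^n$. It satisfies $Lg=g(0)+zL(g')$. Put $G_j=L\varphi_j$, so that $G_0=\sum\alpha_nz^n$. Applying $L$ to (6) gives

$$
(1-c_jz)\,G_j-(j+1)z\,G_{j+1}=\begin{cases}1& j=0,\\ -b_jz\,G_{j-1}& j\ge1.\end{cases} \tag{7}
$$

The lowest term of $G_j$ also has degree exactly $j$. So for $j\ge1$ the quotient $T_j=jz\,G_j/G_{j-1}$ is a power series divisible by $z^2$. Divide (7) by $G_j$ and use $a_j=-jb_j$:

$$
G_0=\frac1{1-c_0z-T_1},\qquad T_j=\frac{a_jz^2}{1-c_jz-T_{j+1}}\quad(j\ge1).
$$

Iterating these equations gives the continued fraction. Replacing $T_N$ by $0$ leaves $T_N$ unchanged modulo $z^2$, hence $T_{N-1}$ unchanged modulo $z^4$, and finally $T_1$ and $G_0$ unchanged modulo $z^{2N}$. So the convergents tend to $G_0$. ∎

## 3. Two by-products

Put $\varepsilon_{2n}=3^{-n}$ and $\varepsilon_{2n+1}=-3^{-n-1}$. Then

$$
(j+1)\,\varepsilon_j+b_{j+1}\,\varepsilon_{j+1}=0\qquad(j\ge0). \tag{8}
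$$

The infinite sums below converge formally because $\varphi_j=O(t^j)$.

### 3.1 The addition formula

**Corollary 1** ([1, Proposition 1]).

$$
u(x+y)=\frac{u(x)u(y)-\frac13h(x)h(y)}{1-\frac13w(x)w(y)}.
$$

*Proof.* Expanding the geometric series shows that the right side equals $S(x,y)=\sum_j\varepsilon_j\varphi_j(x)\varphi_j(y)$. Put $W_j=\varphi_{j+1}(x)\varphi_j(y)-\varphi_j(x)\varphi_{j+1}(y)$. By (6) and (8),

$$
(\partial_x-\partial_y)S=\sum_{j\ge0}\varepsilon_j\bigl((j+1)W_j+b_jW_{j-1}\bigr)=0 .
$$

Therefore $S(x,y)=S(x+y,0)=u(x+y)$. ∎

### 3.2 The orthogonal polynomials

The polynomials attached to the continued fraction are defined by

$$
q_{-1}=0,\qquad q_0=1,\qquad q_{j+1}(x)=(x-c_j)q_j(x)-a_jq_{j-1}(x).
$$

Let $\Delta(s)=1-3s^2+3s^4$ and $J(s)=\int_0^s\Delta(r)^{-1/2}\,dr$. Define power series $m=s+\cdots$, $\eta=1+\cdots$ and $\chi=1+\cdots$ in $s$ by

$$
s=\frac{m(m^2+3)}{3(m^2+1)},\qquad
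\eta=\frac{3(m+1)(m^2+1)}{m^4+3},\qquad
\chi^2=\eta^2-\frac{2s(1+s)}{\Delta(s)} .
$$

The following identity was proved in [1] by computer calculations with holonomic differential operators.

**Corollary 2** ([1, Theorem 6]).

$$
\sum_{j\ge0}q_j(x)\frac{s^j}{j!}=\eta(s)\cosh\bigl(xJ(s)\bigr)+\chi(s)\sinh\bigl(xJ(s)\bigr).
$$

*Proof.* Put $\psi_j=\varepsilon_j\varphi_j/j!$ and $\psi_{-1}=0$. By (6) and (8),

$$
\psi_j'=a_{j+1}\psi_{j+1}+c_j\psi_j+\psi_{j-1}.
$$

The recurrence for $q_j$ now shows that $Y=\sum_jq_j(x)\psi_j(t)$ satisfies $\partial_tY=xY$. As $Y=1$ at $t=0$, we get $Y=e^{xt}$.

The series $w=3t^2+\cdots$ is even, so $w=3s^2$ for an odd series $s=t+\cdots$. We take $s$ as a new variable. By (2) and (3),

$$
(w')^2=(u^3+v^3)^2-4(uv)^3=4-4(1-3s^2)^3=36s^2\Delta(s). \tag{9}
$$

Since $w'=6ss'$, this gives $(s')^2=\Delta(s)$, and so $t=J(s)$.

Let $U_0$ and $U_1$ be the even and odd parts, in $s$, of $U=\sum_j q_j(x)s^j/j!$. Put $\bar h=h(-t)=v-u^2$. The identity $Y=e^{xt}$ and its image under $t\mapsto-t$ read

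$$
e^{xt}=uU_0-\frac{h}{3s}\,U_1,\qquad e^{-xt}=vU_0-\frac{\bar h}{3s}\,U_1 .
$$

Solving this linear system, with $u\bar h-vh=w'$, gives

$$
w'\,U=(\bar h+3sv)\,e^{xt}-(h+3su)\,e^{-xt}.
$$

Hence $U=A\cosh xt+B\sinh xt$, where

$$
A=\frac{\bar h-h+3s(v-u)}{w'},\qquad B=\frac{\bar h+h+3s(u+v)}{w'} .
$$

It remains to show that $A=\eta$ and $B=\chi$.

Put $y=u+v$. Cancelling the factor $v-u$ gives $A=(1+y+3s)/(y^2-uv)$. By (2) we have $uv=(y^3-2)/(3y)$, so

$$
y^2-uv=\frac{2(y^3+1)}{3y},\qquad 9s^2=3(1-uv)=\frac{(2-y)(1+y)^2}{y}.
$$

The series $\mu=3s/(1+y)$ therefore satisfies $y=2/(1+\mu^2)$. Substituting this into $s=\mu(1+y)/3$ gives the equation defining $m$. Thus $\mu=m$, and

$$
A=\frac{3y(1+m)}{2(y^2-y+1)}=\frac{3(1+m)(1+m^2)}{m^4+3}=\eta .
$$

Next, (2) gives $h\bar h=w^2-3w$ and $u\bar h+vh=-2w$. Also $9s^2uv=3w(1-w)$. Hence

$$
(\bar h+3sv)(h+3su)=-2w(w+3s)=-18s^3(1+s).
$$

Together with (9), this gives

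$$
A^2-B^2=-\frac{4(\bar h+3sv)(h+3su)}{(w')^2}=\frac{2s(1+s)}{\Delta(s)} .
$$

The numerator and denominator of $B$ both begin with $6t$, so $B(0)=1$. Therefore $B=\chi$. ∎
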